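\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title{Faster eccentricities for AT-free graphs\\ and graphs of bounded asteroidal number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\Oh}{{\cal O}}
\newcommand{\Ot}{\tilde{\cal O}}
\newcommand{\Oe}{\widehat{\cal O}}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\In}{\mathit{In}}

\begin{document}

\maketitle

\begin{abstract}
A graph is {\em AT-free} if its asteroidal number is at most two. Ducoffe (2020) computed all the eccentricities of an $m$-edge AT-free graph in $\Oh(m^{3/2})$ time, and this bound was later obtained for the diameter and the radius of graphs of bounded asteroidal number. We give faster deterministic algorithms for all these graphs. The diameter and the radius can be computed in $\Oh(m^{\omega/2+\varepsilon})$ time, where $\omega \leq 9/4$ is the matrix multiplication exponent. All the eccentricities can be computed in $\Oh(m^{\omega/2+\varepsilon}D^{(3-\omega)/2})$ time, where $D$ is the diameter, and also in $\Oh(m^{3/2})$ time. So the exponent $3/2$ is lowered unless $D = m^{1-o(1)}$. We then prove that it can be lowered in this last case if and only if the Orthogonal-Vector problem in moderate dimension has a truly subquadratic algorithm. For the radius, any exponent below $\omega/2$ would allow us to detect triangles faster than we can multiply matrices. Our main tool is a path decomposition whose squared bag sizes sum to $\Oh(m\log n)$.
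\end{abstract}

\section{Introduction}\label{sec:intro}

We follow the terminology of~\cite{BoM08}. The input graph $G=(V,E)$ is simple and connected, with $n \geq 2$ vertices and $m$ edges. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of a vertex $v$. For a set $S$, let $N[S] = \bigcup_{v \in S}N[v]$ and $N(S) = N[S] \setminus S$. The {\em eccentricity} of $v$ is $e(v) = \max_{u \in V}\dist(u,v)$. The largest and the smallest eccentricities are the {\em diameter} $D$ and the {\em radius}. All eccentricities can be found in $\Oh(nm)$ time by breadth-first search (BFS), or in $n^{\omega+o(1)}$ time by Seidel's algorithm~\cite{Sei95}, where $\omega$ is the matrix multiplication exponent. Neither bound is subquadratic on sparse graphs.

An independent set $A$ is {\em asteroidal} if, for each $a \in A$, one component of $G \setminus N[a]$ contains all of $A \setminus \{a\}$. The {\em asteroidal number} is the maximum size of such a set. It is at most two exactly for the {\em AT-free} graphs, which include the interval, permutation and cocomparability graphs. Our starting point is the following result of Ducoffe.

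\begin{theorem}[\cite{Duc20}]\label{thm:old}
The eccentricities of an $m$-edge AT-free graph can be computed in $\Oh(m^{3/2})$ time.
\end{theorem}

For graphs of asteroidal number at most $k$, Ducoffe~\cite{Duc22} later computed the diameter in $\Oh(k^3m^{3/2})$ time, and all the eccentricities up to an additive error of one in $\Oh(k^2m)$ time. (These two results hold for a larger class, which we do not consider.) He also observed that the exact eccentricities would follow in $\Oh(km^{3/2})$ time if the so-called extremities of the graph were given. Dragan, Ducoffe, Habib and Viennot~\cite{DDHV25} computed the radius in $\Oh(km^{3/2})$ time. We know of no earlier bound with an exponent of $m$ below $3/2$, even for the diameter of AT-free graphs. Nor do we know of an earlier truly subquadratic algorithm for all the exact eccentricities when $k \geq 3$.

Throughout, $\Ot$ hides polylogarithmic factors, and ``$\Oe(f)$ time'' means that for every fixed $\varepsilon > 0$ there is an algorithm running in $\Oh(f \cdot m^{\varepsilon})$ time. {\bf Our main result} (Theorem~\ref{thm:main}) gives the following deterministic bounds for graphs of asteroidal number at most $k$.
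\begin{itemize}
\item The diameter, the radius, and all the vertices attaining either of them can be computed in $\Oe(k^3m^{\omega/2})$ time. With the recent bound $\omega \leq 9/4$~\cite{Ope26a,ABZ26}, this is $\Oe(k^3m^{9/8})$.
\item All the eccentricities can be computed in time
$$\Oe\left(k^3 \, m^{\omega/2} \cdot \min\{D,n^2/m\}^{(3-\omega)/2}\right),$$
which is at most $\Oe(k^3m^{9/8}D^{3/8})$. Rectangular matrix multiplication gives a sharper bound, which becomes $\Oe(k^3m\sqrt{D})$ as soon as $D \geq m^{\sqrt{2}-1}$.
\item Whatever the diameter, all the eccentricities can be computed in $\Oh(km^{3/2})$ time.
\end{itemize}
The third item extends Theorem~\ref{thm:old} to every fixed $k$. The second one improves it by a polynomial factor whenever $D \leq m^{1-\Omega(1)}$. Only the numerical values depend on the recent preprints on matrix multiplication: the earlier bound $\omega < 2.372$ already gives $\Oh(k^3m^{1.186})$ for the first item. Unlike the algorithms of~\cite{Duc20,Duc22,DDHV25}, ours are not combinatorial.

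\smallskip
We do {\em not} lower the exponent $3/2$ for all the eccentricities when $D = m^{1-o(1)}$, but we determine exactly what this would take. In the Orthogonal-Vector problem ({\sc OV}) we are given two families ${\cal A},{\cal B}$ of $N$ subsets of a universe $U$, and we must decide whether some set of ${\cal A}$ is disjoint from some set of ${\cal B}$. This problem underlies the usual lower bounds for the diameter~\cite{RoV13}, and its hardness has traditionally been derived from the Strong Exponential-Time Hypothesis~\cite{Wil05}. Refutations of this hypothesis and of several others were announced in October 2026 (see~\cite{Ope26b} and the introduction of~\cite{Chu26}). We therefore assume none of them, and we state our remaining results as reductions.
\begin{itemize}
\item All the eccentricities of AT-free graphs can be computed in $\Oh(m^{3/2-\varepsilon})$ time, for some $\varepsilon > 0$, {\em if and only if} {\sc OV} with $|U| \leq N^{\eta}$ can be solved in $\Oh(N^{2-\varepsilon'})$ time, for some $\eta,\varepsilon' > 0$. The same holds for cocomparability graphs and for every fixed asteroidal number $k \geq 2$ (Theorem~\ref{thm:equiv}).
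\item Triangle detection on $N$ vertices reduces to computing the radius of an AT-free graph with $\Oh(N^2)$ edges (Proposition~\ref{prop:triangle}). So the exponent $\omega/2$ is optimal for the radius, unless triangles can be detected in $\Oh(N^{\omega-\varepsilon})$ time. For the diameter, the reduction of Corneil et al.~\cite{CDHP01} gives the same conclusion, with triangle detection replaced by {\sc OV} with $|U| = N$.
\end{itemize}

As in~\cite{Duc20}, we find a set $X$ of about $\sqrt{m}$ vertices that contains a furthest vertex from every vertex. However, the table of distances between $X$ and $V$ can have $m^{3/2}$ entries, so we cannot afford to compute it. Instead, we partition each BFS layer into few chains, along which the relevant distances are monotone, and we run a binary search on all the chains at once. The set $X$, the chains and the steps of the search are all computed by matrix multiplication along a path decomposition whose squared bag sizes sum to $\Oh(km\log n)$ (Proposition~\ref{prop:decomp}).

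\section{All eccentricities for graphs with bounded asteroidal number}\label{sec:algo}

In this section $G$ has asteroidal number at most $k$, where $k$ is given and $1 \leq k \leq n$. The same bound holds for its connected induced subgraphs, because their asteroidal sets are asteroidal in $G$. We work on a word RAM. Adjacency lists are sorted, so that an adjacency test takes $\Oh(\log n)$ time.

\subsection{Preliminaries}\label{sec:prelim}

\paragraph{Matrix multiplication.}
Let $\omega(a,b,c)$ be the exponent of the product of an $N^a \times N^b$ matrix by an $N^b \times N^c$ matrix over the rationals. It also bounds the cost of Boolean products. This function is homogeneous, symmetric and convex~\cite{LoR83}. Define
$$\gamma(\delta) = \omega\left(\frac 1 2, \frac{1-\delta}{2}, \frac{1+\delta}{2}\right).$$
Then $\gamma$ is even and convex on $[-1,1]$, and so it is nondecreasing on $[0,1]$. Since $\gamma(0) = \omega/2$ and $\gamma(1) = 3/2$,
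\begin{equation}\label{eq:gamma}
\gamma(\delta) \leq \frac{\omega}{2} + \delta \cdot \frac{3-\omega}{2} \qquad (0 \leq \delta \leq 1).
\end{equation}
Amanov, van den Berg and Zuiddam~\cite{ABZ26}, following Uzna\'nski, prove for $a \geq b \geq c \geq 0$ that $\omega(a,b,c) = a+b$ if $c(a+b) \leq ab$, and that $\omega(a,b,c) \leq (ab+bc+ca)^2/(4abc)$ otherwise. Substituting, we get
\begin{equation}\label{eq:rect}
\gamma(\delta) \leq \frac{(3-\delta^2)^2}{8(1-\delta^2)} \ \text{ if } 0 \leq \delta \leq \sqrt{2}-1, \qquad \gamma(\delta) = 1 + \frac{\delta}{2} \ \text{ if } \sqrt{2}-1 \leq \delta \leq 1.
\end{equation}
The transitive closure of a $p$-vertex digraph can be computed in $\Oh(p^{\omega+\varepsilon})$ time~\cite{FiM71}. We use two more deterministic subroutines.

\begin{lemma}[Nogler, Totschnig and Vassilevska Williams~\cite{NTV26}]\label{lem:ntv}
Given a $p$-vertex graph $H$, not necessarily connected, and at most $p$ vertex-subsets $S_1,S_2,\ldots$, the components of all the graphs $H[S_j]$ can be computed in total $\Oh(p^{\omega+\varepsilon})$ time, for every fixed $\varepsilon > 0$.
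\end{lemma}

\begin{lemma}[Daskalakis et al.~\cite{DKMRV11}]\label{lem:poset}
A partial order on $p$ elements whose antichains have size at most $k$ can be partitioned into at most $k$ sorted chains using $\Oh(kp\log p)$ comparisons and $\Oh(k^2p\log p)$ further operations.
\end{lemma}

\paragraph{Components and targets.}
For $x \notin N[r]$, let $C_r(x)$ be the vertex set of the component of $G \setminus N[x]$ that contains $r$.

\begin{lemma}\label{lem:order}
Let $x,y \notin N[r]$ be distinct and nonadjacent. Then $C_r(x) \subseteq C_r(y)$ if and only if $y \notin C_r(x)$. In this case, $\dist(z,x) \leq \dist(z,y)$ for every $z \in N[r]$.
\end{lemma}

\begin{proof}
One direction holds because $y \notin C_r(y)$. Conversely, let $y \notin C_r(x)$. Then $y$ is in another component of $G \setminus N[x]$, so the connected set $C_r(x)$ avoids $N[y]$. Hence $C_r(x) \subseteq C_r(y)$. Moreover, every $z \in N[r]$ lies in $C_r(x) \cup N[x]$, so a shortest $zy$-path has a vertex $u \in N[x]$. Since $u \neq y$, we get $\dist(z,x) \leq \dist(z,u)+1 \leq \dist(z,y)$.
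\end{proof}

Let $W \subseteq V$. A nonempty set $T \subseteq W$ is a {\em $W$-target} if every connected subgraph that contains $T$ meets $N[w]$ for every $w \in W$. The $V$-targets are the dominating targets of Kloks, Kratsch and M\"uller~\cite{KKM01}. The next two lemmas adapt to an arbitrary $W$ results from~\cite{KKM01} and~\cite{Duc22}, respectively. Call $w \in W$ {\em free} for $T$ if $T$ is contained in one component of $G \setminus N[w]$. Thus $T$ is a $W$-target exactly when no vertex is free for it.

\begin{lemma}\label{lem:target}
Start from $T = \{r\}$, for any $r \in W$. While there are free vertices, add to $T$ one of them, $w$, whose set $C_r(w)$ is inclusionwise maximal amongst the free vertices. This procedure ends with a $W$-target after at most $k$ additions. Given the set of free vertices, each $w$ can be chosen in $\Oh(m)$ time.
\end{lemma}

\begin{proof}
Let $t_1,t_2,\ldots$ be the added vertices, and let $i < j$. Since $t_j$ is free when it is chosen, $t_i \in C_r(t_j)$. In particular, $t_i$ and $t_j$ are distinct and nonadjacent. Also, $t_j$ was already free when $t_i$ was chosen. If $t_j \notin C_r(t_i)$, then $C_r(t_i) \subseteq C_r(t_j)$ by Lemma~\ref{lem:order}. This inclusion is strict because of $t_i$, which contradicts the choice of $t_i$. Hence $t_j \in C_r(t_i)$. So the added vertices form an asteroidal set, and there are at most $k$ of them.

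Let $F \neq \emptyset$ be the set of free vertices. We grow a connected set $R$ from $\{r\}$ while maintaining $F' = F \setminus N[R]$, which is initially $F$. As long as some $u \in N(R)$ has not been examined, we reject $u$ if $F' \subseteq N[u]$, and we add it to $R$ otherwise. This costs $\Oh(|N[u]|)$ per vertex, and $F'$ never becomes empty. At the end every vertex of $N(R)$ has been rejected, so $C_r(w) = R$ for every $w \in F'$. If $w' \in F$ satisfies $R \subseteq C_r(w')$, then $w' \notin N[R]$, so $w' \in F'$ and $C_r(w') = R$. Therefore we may choose any $w \in F'$.
\end{proof}

\begin{lemma}\label{lem:furthest}
If $T$ is a $W$-target, $w \in W \setminus N[T]$ and $v \in V$, then $\dist(v,w) \leq \max_{t \in T}\dist(v,t)$.
\end{lemma}

\begin{proof}
Choose a shortest $vt$-path for each $t \in T$. Their union is connected, so for some $t$ the chosen path has a vertex $u \in N[w]$. Since $w \notin N[T]$, we have $u \neq t$. Thus $\dist(v,w) \leq \dist(v,u)+1 \leq \dist(v,t)$.
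\end{proof}

\paragraph{Path decompositions.}
A path decomposition is a sequence $B_1,\ldots,B_q$ of nonempty vertex-subsets, called bags, such that each edge is contained in a bag, and the indices of the bags containing any one vertex form a nonempty interval. We use the following standard property. If $i \leq j$, then every path between $B_i$ and $B_j$ meets $B_h$ for all $i \leq h \leq j$, and it meets $B_h \cap B_{h+1}$ for all $i \leq h < j$. The {\em cost} of the decomposition is $M = \sum_i |B_i|^2$. The number of edges is at most $M$, and
\begin{equation}\label{eq:cost}
\sum_i |B_i|^{\omega} \leq M^{\omega/2}.
\end{equation}

\subsection{A path decomposition of small cost}\label{sec:decomp}

We first show that there is a balanced separator whose size is proportional to the {\em average} degree. Dominating paths were used in~\cite{KKM99} to approximate the bandwidth of AT-free graphs. Here we use dominating paths that are shortest when each vertex is weighted by the size of its closed neighbourhood.

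\begin{lemma}\label{lem:separator}
Let $H$ be a connected $p$-vertex graph of asteroidal number at most $k$. Write $\mu(v) = |N_H[v]|$ and $\mu(H) = \sum_v \mu(v)$. In $\Ot(\mu(H))$ time, we can compute a set $S$ such that $|S| \leq 24k\,\mu(H)/p$ and every component of $H \setminus S$ has at most $2p/3$ vertices.
\end{lemma}

\begin{proof}
Set $\tau = p/(24k)$ and $S_0 = \{ v \mid \mu(v) > \tau\}$. Then $|S_0| \leq \sum_{v \in S_0}\mu(v)/\tau$. We output $S_0$ unless $H \setminus S_0$ has a component $Q$ with more than $2p/3$ vertices. In that case, fix a vertex $r$ of $Q$. Using Dijkstra's algorithm, compute for each $v$ in $Q$ the minimum $\mu$-weight $f(v)$ of an $rv$-path in $Q$, both ends included. Let $J(v)$ be the real interval $[f(v)-\mu(v),f(v)]$. Every edge $uv$ of $Q$ satisfies
\begin{equation}\label{eq:edge}
f(v) - \mu(v) \leq f(u).
\end{equation}
By symmetry, $|f(u)-f(v)| \leq \tau$.

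Let $a$ be a median value of $f$. We claim that at most $p/6$ vertices $v$ of $Q$ satisfy $f(v) \in [a,a+\tau]$. By Lemma~\ref{lem:target}, the graph $Q$ has a $V(Q)$-target made of $r$ and at most $k$ other vertices. Hence $Q$ is dominated by a union of at most $k$ minimum-weight paths starting at $r$. (We do not need to compute them.) Each $v$ as in the claim belongs to $N_H[u]$ for some vertex $u$ on these paths, and then $J(u) \subseteq [a-2\tau,a+2\tau]$. Along one such path the intervals $J(u)$ have disjoint interiors, and $J(u)$ has length $|N_H[u]|$. So each path accounts for at most $4\tau$ vertices $v$. The claim follows, as $4k\tau = p/6$.

For a real $\theta$, let $S_{\theta} = \{ v \in V(Q) \mid \theta \in J(v)\}$. The average of $|S_{\theta}|$ over $\theta \in [a,a+\tau]$ is at most $\sum_{v \in V(Q)}\mu(v)/\tau$. By sorting the ends of the intervals, we find a $\theta$ in this range that minimizes $|S_{\theta}|$. We output $S = S_0 \cup S_{\theta}$, whose size is at most $\mu(H)/\tau$.

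Each vertex $v$ of $Q \setminus S_{\theta}$ satisfies either $f(v) < \theta$ or $f(v)-\mu(v) > \theta$. By~\eqref{eq:edge}, no edge joins the two kinds. There are at most $p/2+p/6$ vertices of the first kind, and at most $p/2$ of the second kind. The other components of $H \setminus S_0$ have fewer than $p/3$ vertices.
\end{proof}

We now apply these separators recursively, as in nested dissection~\cite{LRT79}.

\begin{proposition}\label{prop:decomp}
A path decomposition of $G$ of cost $\Oh(km\log n)$ can be computed in $\Ot(km)$ time.
\end{proposition}

\begin{proof}
We order the vertices of a connected induced subgraph $H$ as follows. We list the set $S$ of Lemma~\ref{lem:separator}, and then the components of $H \setminus S$ one after the other, each ordered recursively. Let $v_1,\ldots,v_n$ be the order obtained from $H = G$. The recursion has depth $\Oh(\log n)$, and the subgraphs at any one depth are disjoint. Define
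$$A_j = \{ v_i \mid i < j \text{ and } v_i \text{ has a neighbour } v_h \text{ with } h \geq j\}, \qquad c_j = |A_j|+1.$$
Suppose that $v$ is in the separator $S$ of a $p$-vertex subgraph $H$ of the recursion. Its neighbours outside $H$ were listed before it, so $v$ belongs to at most $p$ of the sets $A_j$. The vertices of $S$ thus contribute at most $p|S| \leq 24k\,\mu(H)$ to $\sum_j|A_j|$. Summing over the recursion, $\sum_j c_j = \Oh(km\log n)$.

Set $j_1 = 1$ and $j_{i+1} = j_i + c_{j_i}$. For each $i$ with $j_i \leq n$, let
$$B_i = A_{j_i} \cup \{ v_j \mid j_i \leq j < j_{i+1}, \ j \leq n\}.$$
Call the second set the $i$-th block. A vertex is in the bag of its own block, and it stays in the next bags up to the last block where it has a neighbour. So we have a path decomposition. Each $A_{j_{i+1}}$ is a subset of $B_i$, and it is found by one scan of $B_i$.

It remains to bound the cost. We have $|B_1| = 1$. Fix $i > 1$ and write $c = c_{j_i}$, so that $|B_i| \leq 2c$. Since $A_{j+1} \subseteq A_j \cup \{v_j\}$, we have $c_{j+1} \leq c_j+1$ for all $j$. It follows that $c \leq 2c_{j_{i-1}} = 2(j_i-j_{i-1})$. Hence the indices $j_i-h$, for $0 \leq h < \lceil c/2 \rceil$, all lie in $(j_{i-1},j_i]$. Each of them satisfies $c_{j_i-h} \geq c-h \geq c/2$. Therefore
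$$|B_i|^2 \leq 4c^2 \leq 16 \sum_{j_{i-1} < j \leq j_i} c_j,$$
and the cost is at most $16\sum_j c_j$.
\end{proof}

\subsection{Two data structures}\label{sec:structures}

The next two lemmas use only a path decomposition, and not the asteroidal number. Its cost $M$ is assumed to be polynomial in $m$.

\begin{lemma}\label{lem:oracle}
Given a path decomposition of $G$ of cost $M$, we can preprocess $G$ in $\Oe(M^{\omega/2})$ time so as to answer the following query in $\Ot(|N[x]|)$ time: given $x,y,r$ with $y,r \notin N[x]$, is $y \in C_r(x)$?
\end{lemma}

\begin{proof}
Let $V_i^+$ (resp., $V_i^-$) be the set of vertices that occur only in bags of index greater (resp., smaller) than $i$. We describe the first two steps for the sets $V_i^+$. They are also performed, symmetrically, for the sets $V_i^-$.

\smallskip\noindent{\it Step 1: pieces.}
A {\em piece} is a component of some $G[V_i^+]$. For such a component $K$ we have $N(K) \subseteq B_i \cap B_{i+1}$. We compute the pieces by union-find for $i = q-1,\ldots,1$, using $V_q^+ = \emptyset$ and $V_i^+ = V_{i+1}^+ \cup (B_{i+1} \setminus B_i)$. A piece that is new at index $i$ contains a vertex of $B_{i+1} \setminus B_i$, so there are at most $|B_{i+1}|$ of them. For each new piece $K$ we store the list $N(K)$. It is obtained from the lists of the pieces that $K$ absorbs and from the adjacency lists of its new vertices. The stored lists have total length at most $M$, and each list is read at most once. So this step takes $\Ot(M)$ time. The pieces form a forest under inclusion, which we equip with jump pointers. Given $y \in V_i^+$, we can then find its component in $G[V_i^+]$ in $\Ot(1)$ time, by a binary search amongst the ancestors of the smallest piece containing $y$.

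\smallskip\noindent{\it Step 2: shortcuts.}
Let $E_i^+$ consist of the pairs of distinct vertices that lie together in $N(K)$, for some component $K$ of $G[V_i^+]$. These are exactly the pairs of $E_{i+1}^+$ contained in $B_i$, and the pairs contained in $N(K)$ for some piece $K$ that is new at index $i$. The latter are given by one Boolean product whose three dimensions are at most $|B_{i+1}|$.

\smallskip\noindent{\it Step 3: local components.}
For each $i$, apply Lemma~\ref{lem:ntv} to each of the graphs $G[B_i]$, $(B_i,E_i^+)$ and $(B_i,E_i^-)$, with the subsets $B_i \setminus N[x]$ for $x \in B_i$. By~\eqref{eq:cost}, Steps 2 and 3 take $\Oe(M^{\omega/2})$ time.

\smallskip\noindent{\it Step 4: gluing.}
Let $B_a,\ldots,B_b$ be the bags containing a vertex $x$, and let $U_x$ be their union. Then $N[x] \subseteq U_x$, the sets $V_a^-,U_x,V_b^+$ partition $V$, and no edge joins $V_a^-$ to $V_b^+$. In particular, the components of $G[V_a^-]$ and $G[V_b^+]$ avoid $N[x]$. Hence two vertices of $U_x \setminus N[x]$ are connected in $G \setminus N[x]$ if and only if they are connected, within $U_x \setminus N[x]$, by edges of $G[U_x]$ and pairs of $E_a^- \cup E_b^+$. Moreover, each edge of $G[U_x]$ lies in one of $B_a,\ldots,B_b$, because three pairwise intersecting intervals have a common point. So, by merging the partitions found in Step 3, we can label each vertex of $U_x \setminus N[x]$ by its component in $G \setminus N[x]$. This takes $\Ot(|B_a| + \cdots + |B_b|)$ time, and the sum over all $x$ is $\Ot(M)$.

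\smallskip
To answer a query, we compute labels for $y$ and for $r$ and we compare them. If $y \in U_x$, then its label is stored. Otherwise, we find the component $K$ of $G[V_a^-]$ or $G[V_b^+]$ that contains $y$. We scan $N(K) \subseteq U_x$ until we meet a vertex outside $N[x]$, which takes at most $|N[x]|+1$ adjacency tests. If there is such a vertex, then $y$ gets its label. If not, then $K$ is itself a component of $G \setminus N[x]$, and we use $K$ as the label. The vertex $r$ is treated in the same way.
\end{proof}

The second structure is for reachability in a digraph $\Gamma$, where every vertex reaches itself. A {\em cell} is a triple $(P,Q,S)$ of vertex-subsets such that every directed path from $P$ to $Q$ meets $S$. It is stored together with the sets
$$\Out(x) = \{ s \in S \mid x \text{ reaches } s\} \ \ (x \in P), \qquad \In(y) = \{ s \in S \mid s \text{ reaches } y\} \ \ (y \in Q).$$
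Thus $x \in P$ reaches $y \in Q$ if and only if $\Out(x) \cap \In(y) \neq \emptyset$. This is the usual labelling by separators (see, e.g.,~\cite{GPPR04}). We use the smallest bags first, so that the labels of a vertex are never much longer than its own bag.

\begin{lemma}\label{lem:cells}
Given a digraph $\Gamma$ and a path decomposition of cost $M$ of its underlying graph, we can compute in $\Oe(M^{\omega/2})$ time a family of cells with the following properties.
\begin{enumerate}
\item Every ordered pair of vertices belongs to $P \times Q$ for some cell $(P,Q,S)$.
\item The cells are divided into $\Ot(1)$ groups, each with a {\em width} $b$, where $1 \leq b \leq 2\sqrt{M}$. In a group of width $b$, every $S$ has size at most $b$, the sets $P$ are pairwise disjoint, the sets $Q$ are pairwise disjoint, and $\sum |Q| \leq 2M/b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first compute the reachability relation of $\Gamma$ inside each bag. Let $R_i$ be the reachability relation of $\Gamma[B_1 \cup \cdots \cup B_i]$, restricted to $B_i$. By cutting a path at its visits to $B_i$, we see that $R_i$ is the reflexive transitive closure of the arcs of $\Gamma[B_i]$ together with the restriction of $R_{i-1}$ to $B_{i-1} \cap B_i$. The analogous relations $R_i'$ for $\Gamma[B_i \cup \cdots \cup B_q]$ are computed from right to left. For the same reason, reachability in $\Gamma$ between vertices of $B_i$ is the transitive closure of $R_i \cup R_i'$. By~\eqref{eq:cost}, all this takes $\Oe(M^{\omega/2})$ time.

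The {\em home} of a vertex is the index of its first bag. The {\em class} of a bag $B$ is the least power of two that is at least $|B|$. We process ranges of indices recursively, starting from $[1,q]$. For a nonempty range $[i,j]$, let $b$ be the least class of its bags, and let the {\em pivot} $c$ be a median of the indices of its bags of class $b$. Let $Z^-$ and $Z^+$ be the sets of vertices whose home is in $[i,c]$ and in $[c,j]$, respectively. We create the cells $(Z^-,Z^+,B_c)$ and $(Z^+,Z^-,B_c)$, and we recurse on $[i,c-1]$ and $[c+1,j]$. At each step, either the least class increases or the number of bags of that class is at least halved. So the depth is $\Oh(\log^2 M)$.

For any two vertices, the deepest range that contains both homes has its pivot between them, possibly equal to one of them. This gives the first property. We group the cells by their depth, by their value $b$, and by whether they are the first or the second cell of their range. The ranges of a group are disjoint, and all their bags have size greater than $b/2$. The total size of these bags is thus at most $\sum_h 2|B_h|^2/b = 2M/b$. This gives the second property.

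It remains to compute the sets $\In$ and $\Out$. For $c \leq h < j$, a vertex $s \in B_c$ reaches $y \in B_{h+1}$ if and only if $s$ reaches some $u \in B_h \cap B_{h+1}$ that reaches $y$. So reachability from $B_c$ to $B_{h+1}$ is obtained from reachability from $B_c$ to $B_h$ by one Boolean product. By the choice of the pivot, its three dimensions are at most $2|B_{h+1}|$. Reachability towards $B_c$, and the bags to the left of $c$, are handled in the same way. By~\eqref{eq:cost}, the time is $\Oe(M^{\omega/2})$ for each depth.
\end{proof}

\subsection{The algorithm}\label{sec:main}

From now on we fix the decomposition of Proposition~\ref{prop:decomp}, of cost $M = \Ot(km)$, and the structure of Lemma~\ref{lem:oracle}. We begin with the candidates for being a furthest vertex.

\begin{lemma}\label{lem:candidates}
In $\Oe((km)^{\omega/2})$ time we can compute a $V$-target $T$ of size at most $k+1$, and a set $X$ of size $\Oh(k\sqrt{m})$ such that $e(v) = \max_{z \in X}\dist(v,z)$ for every vertex $v$.
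\end{lemma}

\begin{proof}
The stated time covers the preprocessing. After that, the procedure of Lemma~\ref{lem:target} takes $\Ot(km)$ time for any $W$. Indeed, the free vertices are initially those of $W \setminus N[r]$. When $t$ is added, a free vertex $w$ stays free if and only if $t \notin N[w]$ and $t \in C_r(w)$. By Lemma~\ref{lem:oracle}, this is tested for all $w$ in $\Ot(m)$ time.

We run the procedure on $V$ to obtain $T$. We run it again on the set $W$ of vertices of degree at most $\sqrt{m}$, to obtain a $W$-target $T'$ (we set $T' = \emptyset$ if $W = \emptyset$). Let $X = (V \setminus W) \cup N[T']$. Since $T' \subseteq W$, we have $|X| \leq 2\sqrt{m} + (k+1)(\sqrt{m}+1)$. By Lemma~\ref{lem:furthest}, a vertex outside $X$ is no further from $v$ than some vertex of $T' \subseteq X$.
\end{proof}

Set $\bar{e}(v) = \max_{r \in T}\dist(r,v)$. These values are computed by at most $k+1$ BFS. For $r \in T$, let $X_r = X \cap N(r)$. We call a vertex $v$ {\em $r$-remote} if $\dist(z,v) > \dist(r,v)$ for some $z \in X_r$.

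\begin{lemma}\label{lem:formula}
If $v$ is $r$-remote for some $r \in T$ with $\dist(r,v) = \bar{e}(v)$, then $e(v) = \bar{e}(v)+1$. Otherwise, $e(v) = \bar{e}(v)$.
\end{lemma}

\begin{proof}
Clearly $e(v) \geq \bar{e}(v)$, and the inequality is strict in the first case. Conversely, suppose that $e(v) > \bar{e}(v)$, and let $z \in X$ be at distance $e(v)$ from $v$. Then $z \notin T$, while $z \in N[T]$ by Lemma~\ref{lem:furthest}. So $z \in X_r$ for some $r \in T$, and
$$\bar{e}(v) < \dist(z,v) \leq \dist(r,v)+1 \leq \bar{e}(v)+1.$$
Hence $e(v) = \bar{e}(v)+1$, $\dist(r,v) = \bar{e}(v)$, and $v$ is $r$-remote.
\end{proof}

Our task is now to find the $r$-remote vertices. The vertex $r$ is $r$-remote if and only if $X_r \neq \emptyset$, and a vertex $v \in N(r)$ is $r$-remote if and only if $X_r \not\subseteq N[v]$. These conditions are checked in total $\Oh(m)$ time. For the other vertices we use the next two lemmas.

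\begin{lemma}\label{lem:chains}
Let $r \in T$, let $L_i = \{ v \mid \dist(r,v) = i\}$, and let $m_i$ be the number of edges of $G[L_i]$. In total $\Ot(k^2m)$ time, we can partition every $L_i$ with $i \geq 2$ into $\Ot(k(1+\sqrt{m_i}))$ sequences, in each of which the $r$-remote vertices form a suffix.
\end{lemma}

\begin{proof}
Colour $G[L_i]$ greedily, giving each vertex the first available colour. Any two colour classes are joined by an edge, so there are $\Oh(1+\sqrt{m_i})$ classes. Split each class into $\Oh(\log n)$ parts, so that inside a part the degrees in $G$ are within a factor of two.

Let $I$ be one of these parts. It is independent and disjoint from $N[r]$. For distinct $x,y \in I$, write $x \prec y$ if $C_r(x) \subsetneq C_r(y)$, or if $C_r(x) = C_r(y)$ and $x$ precedes $y$ in a fixed numbering of $V$. This is a strict partial order. By Lemma~\ref{lem:order}, $x$ and $y$ are incomparable if and only if $y \in C_r(x)$ and $x \in C_r(y)$. So every antichain is an asteroidal set, and it has size at most $k$.

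We partition $I$ into at most $k$ chains by Lemma~\ref{lem:poset}. By Lemma~\ref{lem:order}, a comparison amounts to two queries of Lemma~\ref{lem:oracle}. As the degrees in $I$ are within a factor of two, the time spent on $I$ is $\Ot(k^2\sum_{v \in I}|N[v]|)$. This sums to $\Ot(k^2m)$.

Finally, if $x \prec y$, then $\dist(z,x) \leq \dist(z,y)$ for every $z \in X_r$ by Lemma~\ref{lem:order}, whereas $\dist(r,x) = \dist(r,y)$. So if $x$ is $r$-remote, then so is $y$.
\end{proof}

\begin{lemma}\label{lem:batch}
Fix $\delta \in [0,1]$. Given $r \in T$ and a set $Y \subseteq V \setminus \{r\}$ of size $\Ot(km^{(1+\delta)/2})$, we can find the $r$-remote vertices of $Y$ in $\Oe(k^2m^{\gamma(\delta)})$ time.
\end{lemma}

\begin{proof}
Call a step along an edge {\em ascending}, {\em flat} or {\em descending} according as it changes the distance to $r$ by $1$, $0$ or $-1$. Let $z \in X_r$ and $y \in Y$. A walk from $z$ to $y$ with $s$ flat steps and $t$ descending steps has length $\dist(r,y)-1+s+2t$. So $\dist(z,y) \leq \dist(r,y)$ if and only if there is such a walk with $t = 0$ and $s \leq 1$.

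Define a digraph $\Gamma_r$ on $V \times \{0,1\}$ with the following arcs:
\begin{itemize}
\item $(u,0) \to (v,0)$ and $(u,1) \to (v,1)$, for every ascending step from $u$ to $v$;
\item $(u,0) \to (v,1)$, for every flat step from $u$ to $v$, and also for $u = v$.
\end{itemize}
Then $y$ is $r$-remote if and only if some vertex of $X_r \times \{0\}$ does not reach $(y,1)$. The sets $B_i \times \{0,1\}$ form a path decomposition for $\Gamma_r$, of cost $4M$. We apply Lemma~\ref{lem:cells} to it, which takes $\Oe((km)^{\omega/2}) \leq \Oe(k^2m^{\gamma(\delta)})$ time.

Consider a group of width $b$. In each of its cells, identify $S$ with a subset of $\{1,\ldots,b\}$. We form two Boolean matrices. The first has one row for each $x \in X_r \times \{0\}$ that is in a set $P$ of the group, namely the indicator vector of $\Out(x)$. The second has one column for each $y' \in Y \times \{1\}$ that is in a set $Q$ of the group, namely the indicator vector of $\In(y')$. If $x$ and $y'$ come from the same cell, then the corresponding entry of the product tells whether $x$ reaches $y'$. We ignore the other entries. Every pair is decided in some group, so it only remains to bound the time for one product.

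Its dimensions are at most
$$\Oh(k\sqrt{m}) \ \times \ b \ \times \ \min\{|Y|,\, 8M/b\}.$$
Let $b_0 = m^{(1-\delta)/2}$, and let $b'$ be the point of $[b_0,\sqrt{m}]$ closest to $b$. We claim that, after padding, the product splits into $\Ot(k^2)$ products of dimensions $\sqrt{m} \times b' \times m/b'$. The first dimension gives $\Oh(k)$ blocks. The other two together give $\Ot(k)$ blocks, as we check in three cases.
\begin{itemize}
\item Case $b < b_0$. Here $b \leq b'$ and $|Y| = \Ot(km/b')$.
\item Case $b_0 \leq b \leq \sqrt{m}$. Here $b = b'$ and $8M/b = \Ot(km/b')$.
\item Case $b > \sqrt{m}$. The number of blocks is $\lceil b/\sqrt{m}\,\rceil \cdot \lceil 8M/(b\sqrt{m})\rceil = \Oh(M/m + b/\sqrt{m})$. This is $\Ot(k)$ because $b \leq 4\sqrt{M}$.
\end{itemize}
Write $b' = m^{(1-\delta')/2}$, where $0 \leq \delta' \leq \delta$. Each of the smaller products takes $\Oe(m^{\gamma(\delta')})$ time, and $\gamma(\delta') \leq \gamma(\delta)$. This bound is uniform in $\delta'$: rounding $\delta'$ down to a multiple of $\varepsilon$ costs a factor $\Oh(m^{\varepsilon})$, and then finitely many multiplication algorithms suffice.
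\end{proof}

We can now put everything together.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph with $n$ vertices, $m$ edges, diameter $D$ and asteroidal number at most $k$. Given $G$ and $k$, we can deterministically compute:
\begin{enumerate}
\item the diameter, the radius, and all the vertices of maximum or minimum eccentricity, in $\Oe(k^3m^{\omega/2})$ time;
\item all the eccentricities in $\Oe(k^3m^{\gamma(\delta)})$ time, for any fixed $\delta \in [0,1]$ such that $\min\{D,n^2/m\} = \Oh(m^{\delta})$;
\item all the eccentricities in $\Oh(km^{3/2})$ time.
\end{enumerate}
\end{theorem}

\begin{proof}
In all three cases we first compute $T$, $X$ and the values $\bar{e}(v)$, in $\Oe((km)^{\omega/2})$ time.

We start with the second item. Fix $r \in T$ and apply Lemma~\ref{lem:chains}. There are at most $D$ nonempty layers $L_i$ with $i \geq 2$, and $\sum_i m_i \leq m$. By the Cauchy--Schwarz inequality, the number of sequences is $\Ot(k(D+\sqrt{Dm})) = \Ot(k\sqrt{Dm})$. It is also at most $n$. In either case of the hypothesis, it is therefore $\Ot(km^{(1+\delta)/2})$. We locate the suffix of $r$-remote vertices in every sequence by binary search, running all these searches simultaneously. There are $\Oh(\log n)$ rounds. Each round tests at most one vertex per sequence, so it is carried out by one call to Lemma~\ref{lem:batch}. Doing this for every $r \in T$ takes $\Oe(k^3m^{\gamma(\delta)})$ time, and Lemma~\ref{lem:formula} then gives all the eccentricities.

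For the first item, fix an integer $j$. By Lemma~\ref{lem:formula}, in order to compute $e(v)$ for all $v$ with $\bar{e}(v) = j$, it suffices to find for each $r \in T$ the $r$-remote vertices at distance exactly $j$ from $r$. We have already done so if $j \leq 1$. Otherwise, this single layer is covered by $\Ot(k\sqrt{m})$ sequences. So the above search applies with $\delta = 0$, and it takes $\Oe(k^3m^{\omega/2})$ time. Now let $j_-$ and $j_+$ be the minimum and the maximum of $\bar{e}$. Since $\bar{e} \leq e \leq \bar{e}+1$, every vertex $v$ of minimum eccentricity has $\bar{e}(v) \in \{j_-,j_-+1\}$, and every vertex $v$ of maximum eccentricity has $\bar{e}(v) \in \{j_+-1,j_+\}$. Hence four values of $j$ are enough.

For the third item, we run a BFS from every vertex of $X$, in total $\Oh(km^{3/2})$ time. This also bounds the time for computing $X$. Indeed, $k \leq n \leq m+1$ gives $(km)^{\omega/2} = \Oh(km^{\omega-1})$, and $\omega-1 < 3/2$.
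\end{proof}

The bounds stated in Sec.~\ref{sec:intro} follow from Theorem~\ref{thm:main} together with~\eqref{eq:gamma} and~\eqref{eq:rect}.

\section{Cocomparability graphs and the limits of the exponents}\label{sec:limits}

Call a graph {\em layered} if its vertices are partitioned into nonempty cliques $V_1,\ldots,V_{\ell}$, and every other edge joins two consecutive cliques. Orienting each non-edge towards the clique of larger index gives a transitive orientation of the complement. So layered graphs are cocomparability graphs, and in particular they are AT-free. Corneil et al.~\cite{CDHP01} used the case $\ell = 3$ to reduce {\sc OV} to the diameter problem. For $i < j$, the distance from $u \in V_i$ to $v \in V_j$ is at least $j-i$. Equality holds if and only if some $uv$-path is {\em monotone}, that is, each of its steps moves to the next clique.

\subsection{The radius and triangle detection}

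We adapt to layered graphs the reduction from triangle problems to the radius of Abboud, Grandoni and Vassilevska Williams~\cite{AGV15}.

\begin{proposition}\label{prop:triangle}
Let $\beta \geq 2$. If the radius of cocomparability graphs can be computed in $\Oh(m^{\beta/2})$ time, then a triangle in an $N$-vertex graph can be detected in $\Oh(N^{\beta})$ time.
\end{proposition}

\begin{proof}
Given a graph $H$ with $N \geq 3$ vertices, we build a layered graph with seven cliques. The first three are singletons forming a path, and the vertex of $V_3$ is adjacent to all of $V_4$. Each vertex $u$ of $H$ has six copies:
$$u_4 \in V_4, \qquad u_5,u_5' \in V_5, \qquad u_6,u_6' \in V_6, \qquad u_7 \in V_7.$$
For each ordered pair $(u,v)$ of adjacent vertices of $H$, we add the edges $u_4v_5$, $u_5v_6$ and $u_6v_7$. For each $u$, we add the edges $u_4u_5'$ and $u_5'u_6'$, and the edges $u_6'v_7$ for all $v \neq u$. The resulting graph is connected, and it is built in $\Oh(N^2)$ time.

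A vertex outside $V_4$ is at distance at least four from $V_1$ or from $V_7$. The vertex $u_4$ is within distance three of $V_1 \cup V_2 \cup V_3 \cup V_4$. Through $u_5'$ and $u_6'$, it is also within distance three of every other vertex except possibly $u_7$. No monotone $u_4u_7$-path uses a primed vertex, so these paths correspond to the triangles of $H$ containing $u$. Hence the radius is at most three if and only if $H$ has a triangle.
\end{proof}

\subsection{Equivalence theorem}

We say that {\sc OV} is {\em subquadratic in moderate dimension} if there exist $\eta,\varepsilon > 0$ such that its instances with $|U| \leq N^{\eta}$ can be solved in $\Oh(N^{2-\varepsilon})$ time. This subsection is devoted to the following result. It holds both for deterministic algorithms and, by amplification, for randomized algorithms with bounded error.

\begin{theorem}\label{thm:equiv}
The following statements are equivalent.
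\begin{enumerate}
\item[(a)] {\sc OV} is subquadratic in moderate dimension.
\item[(b)] For some $\varepsilon > 0$ and every $k$, all the eccentricities of graphs of asteroidal number at most $k$ can be computed in $\Oh(k^3m^{3/2-\varepsilon})$ time.
\item[(c)] For some $\varepsilon > 0$, all the eccentricities of cocomparability graphs can be computed in $\Oh(m^{3/2-\varepsilon})$ time.
\end{enumerate}
\end{theorem}

We prove the reduction from {\sc OV} for every range of the diameter. By~\eqref{eq:rect}, it matches the exponent of Theorem~\ref{thm:main} for all $\delta \geq \sqrt{2}-1$.

\begin{lemma}\label{lem:ov}
Let $\delta \in (0,1]$ and $\varepsilon > 0$. If all the eccentricities of cocomparability graphs of diameter $\Oh(m^{\delta})$ can be computed in $\Oh(m^{1+\delta/2-\varepsilon})$ time, then {\sc OV} is subquadratic in moderate dimension.
\end{lemma}

\begin{proof}
We may assume that $\varepsilon \leq \delta/2$. Let $({\cal A},{\cal B})$ be an instance with $|U| \leq N^{\varepsilon/6}$. We may also assume that no set is empty. Define
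$$s = \lceil N^{1/(1+\delta)} \rceil, \qquad w = \lceil s^{1-\delta} \rceil, \qquad h = \lceil N/w \rceil = \Oh(s^{2\delta}), \qquad \ell = 2h+1.$$
Split ${\cal A}$ into families ${\cal A}_1,\ldots,{\cal A}_h$ of size at most $w$. Split ${\cal B}$ into $\lceil N/s \rceil$ families of size exactly $s$, repeating some sets if necessary.

For each family ${\cal B}'$ of the latter kind, we build a layered graph. For $1 \leq i < \ell$, the clique $V_i$ contains a copy $u_i$ of every $u \in U$. For $i \leq h$, it also contains the members of ${\cal A}_i$. The last clique is $V_{\ell} = {\cal B}'$. The edges between consecutive cliques are:
\begin{itemize}
\item $u_iu_{i+1}$, for $u \in U$ and $1 \leq i \leq \ell-2$;
\item $au_{i+1}$, for $a \in {\cal A}_i$ and $u \in a$;
\item $u_{\ell-1}b$, for $b \in {\cal B}'$ and $u \in b$.
\end{itemize}
This graph is connected. It has at least $s(s-1)/2$ edges, and at most $\Oh(h(w+|U|)^2 + s|U| + s^2) = \Oh(s^2|U|^2)$ edges. Its diameter is $\Oh(h) = \Oh(m^{\delta})$.

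Let $a \in {\cal A}_i$. We claim that $e(a) \leq \ell-i$ if and only if $a$ intersects every set of ${\cal B}'$. By following the copies of one element of $U$, we see that a vertex of $V_j$ is at distance at most $|i-j|+2 \leq h+1 \leq \ell-i$ from $a$ if $j \leq h$, and at most $j-i+1 \leq \ell-i$ if $h < j < \ell$. For $b \in {\cal B}'$, we have $\dist(a,b) \leq \ell-i$ if and only if there is a monotone $ab$-path. No member of ${\cal A}$ has a neighbour in the preceding clique. So the monotone $ab$-paths are exactly the paths $a,u_{i+1},\ldots,u_{\ell-1},b$ with $u \in a \cap b$. This proves the claim.

Thus the eccentricities of these $\lceil N/s \rceil$ graphs decide the instance. The total time, including their construction, is
$$\Oh\left(\frac{N}{s}\,\left(s^2|U|^2\right)^{1+\delta/2-\varepsilon}\right) = \Oh\left(N s^{1+\delta-2\varepsilon}|U|^3\right) = \Oh\left(N^{2-\varepsilon}|U|^3\right) = \Oh\left(N^{2-\varepsilon/2}\right),$$
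as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Statement (b) with $k = 2$ implies (c), and (c) implies (a) by Lemma~\ref{lem:ov} with $\delta = 1$. Now assume (a), with constants $\eta,\varepsilon$ that we may take to be at most $1/2$. Compute $T$ and $X$ by Lemma~\ref{lem:candidates}. By Lemma~\ref{lem:formula}, it suffices to find the $r$-remote vertices for each $r \in T$. We follow the proof of Lemma~\ref{lem:batch}, with $Y = V \setminus \{r\}$ and $\delta = 1-\eta/2$, so that $b_0 = m^{\eta/4}$.

That proof does not use the bound on $|Y|$ for the groups of width $b \geq b_0$. These groups are therefore handled in $\Oe(k^2m^{\gamma(\delta)})$ time, and $\gamma(\delta) < 3/2$ by~\eqref{eq:gamma}.

Consider a group of width $b < b_0$. For each of its cells, let $P' = P \cap (X_r \times \{0\})$ and $Q' = Q \cap (Y \times \{1\})$. We skip the cell if one of these sets is empty. Otherwise, we must mark every $y \in Q'$ such that $\In(y)$ is disjoint from $\Out(x)$ for some $x \in P'$. We use the blocking argument of Vassilevska Williams and Williams~\cite{VaW18}. Set $g = \lceil m^{1/4} \rceil$, and split $P'$ and $Q'$ into $\lceil |P'|/g \rceil$ and $\lceil |Q'|/g \rceil$ blocks of size at most $g$. A pair of blocks, padded by repetitions, is an instance of {\sc OV} with $g$ sets per family and a universe of size $b \leq g^{\eta}$. For each pair of blocks, as long as the answer is positive, we isolate a suitable $y$ by halving its block, we mark it, and we delete it from $Q'$. This takes $\Oh(\log g)$ calls per marked vertex. So the number of calls for the whole group is at most
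$$\sum_{\text{cells}}\left(\frac{|P'|}{g}+1\right)\left(\frac{|Q'|}{g}+1\right) + \Ot(n) \ \leq \ \frac{|X| \cdot n}{g^2} + \Ot(n) \ = \ \Ot(km),$$
where we used that the sets $P'$ are pairwise disjoint, and so are the sets $Q'$. Each call is prepared and answered in $\Oh(g^{2-\varepsilon}) = \Oh(m^{1/2-\varepsilon/4})$ time.

Summing over the $\Ot(1)$ groups and over $r \in T$, the total time is $\Oe(k^3m^{\gamma(1-\eta/2)} + k^2m^{3/2-\varepsilon/4})$. This proves (b).
\end{proof}

Ducoffe~\cite{Duc20} asked whether computing the diameter of dense AT-free graphs is equivalent to Boolean matrix multiplication. For the radius, and in the sense of subcubic reductions, a positive answer follows from Proposition~\ref{prop:triangle} together with~\cite{Sei95,VaW18}. We do not settle the question for the diameter. Can triangle detection be reduced to it as well?

\end{document}
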